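\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem*{theoremA}{Theorem 7.1}
\newtheorem*{theoremB}{Theorem 7.2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\hn}{\widehat\nabla}
\newcommand{\hR}{\widehat R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Non-positive Weyl connections and unimodular groups]
{Non-positive Weyl connections on homogeneous spaces of unimodular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C24 (53C30)}

\begin{document}

\begin{abstract}
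We prove that an invariant Weyl connection with non-positive sectional
curvatures, on a homogeneous space of a unimodular Lie group, is locally
Riemannian. Either its vector field is parallel, or the connection splits
off a Euclidean factor. We also characterize algebraically the spaces which
carry such a connection with a non-zero vector field. This removes the
hypothesis of stretched non-positivity from a theorem of Tereszkiewicz and
Wojtkowski, and it proves two conjectures of Wojtkowski on homogeneous Weyl
connections of negative curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $g=\la\cdot,\cdot\ra$ be a Riemannian metric on a connected manifold $M$,
with the Levi-Civita connection $\nabla$. A vector field $E$ and its dual
1-form $\varphi$ define the {\it Weyl connection}
\[
\hn_XY=\nabla_XY+\varphi(X)Y+\varphi(Y)X-\la X,Y\ra E,
\]
which is torsion free and satisfies $\hn g=-2\varphi\otimes g$, \cite{F}.
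Its curvature operator is $\hR(X,Y)=\hR_a(X,Y)+d\varphi(X,Y)I$, with
$\hR_a(X,Y)$ skew-symmetric. The second term is the distance curvature. If it
vanishes, then $\varphi=d\phi$ on the universal cover, and there $\hn$ is the
Levi-Civita connection of $\widehat g=e^{2\phi}g$. This metric is in general
not complete. We put
\[
k(X,Y)=\la\hR_a(X,Y)Y,X\ra .
\]
For an orthonormal pair this is the Weyl sectional curvature. The connection
is {\it non-positive} if $k\le0$.

The sign of $k$ has a dynamical meaning. Wojtkowski, \cite{W1,W2}, identified
Weyl geodesics with the trajectories of the Gaussian thermostat driven by $E$,
and showed that negative curvature gives the flow a dominated splitting.
Homogeneous spaces are the first place to look for examples. He conjectured
that no unimodular Lie group has a left invariant Weyl connection of negative
curvature, and that the only simply connected homogeneous examples with
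compact quotients are Riemannian symmetric spaces
(\cite{W2}, Conjectures 5.5 and 5.4). The case $E=0$ belongs to the theory of
Alekseevskii \cite{Al}, Heintze \cite{He}, and Azencott and Wilson
\cite{Az-W}.

Tereszkiewicz and Wojtkowski, \cite{T-W}, call a field $E$ {\it stretched
non-positive} (SNP) if $\gamma E$ defines a non-positive connection for all
large $\gamma$. Their main theorem says that an invariant SNP field on a
homogeneous space of a unimodular group is {\it parallel}, i.e., $\nabla E=0$.
Non-positivity alone does not give this conclusion. They describe isolated
examples on the group SOL and on other extensions of abelian groups, and they
ask for a classification. They also conjecture that SOL is the only non-flat
unimodular example in dimension 3.

Boche\'nski, Jastrz\c ebski and Tralle, \cite{B-J-T}, went on to describe the
unimodular solvable groups with SNP fields. Without stretching, the closest
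result known to us is that of Dudek and Tralle, \cite{D-T}, who proved the
3 dimensional conjecture for completely solvable groups by calculations in
Milnor frames. In the present paper we assume only non-positivity, and we
allow any unimodular group, any compact isotropy group and any dimension.

The connections we arrive at are closed and reducible. On compact manifolds
such connections were found by Matveev and Nikolayevsky, \cite{M-N}, and their
Euclidean factor was studied by Kourganoff, \cite{Ko}. The corresponding Lie
algebras were described by del Barco and Moroianu, \cite{dB-M}. In that theory
closedness and reducibility are hypotheses, while here they follow from the
sign of the curvature.

In Section 2 we establish convexity properties of Killing fields for an
arbitrary non-positive Weyl connection. Section 3 sets up the homogeneous
case, and in Section 4 we construct the examples.

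Section 5 contains two criteria for $d\varphi=0$, both based on geodesics which
are orbits of one parameter groups. In Section 6 we deal with the semisimple
part of the group, by deforming the orbits of elliptic Killing fields in the
direction of their curvature. The proofs are completed in Section 7.

Our main result is the following.

\begin{theoremA}
Let $G$ be a unimodular Lie group and $H$ a compact subgroup. If a
$G$-invariant metric $g$ and a $G$-invariant field $E\ne0$ on $M=G/H$ define a
non-positive Weyl connection, then $d\varphi=0$ and one of the following holds.

(1) The field $E$ is parallel.

(2) The symmetric operator $\nabla E$ has exactly one negative eigenvalue,
equal to $-|E|^2$. The universal cover of $M$ with the metric $\widehat g$ is a
Riemannian product $\R^m\times M_1$, and the tangent spaces of the Euclidean
factor are the eigenspaces of this eigenvalue.
\end{theoremA}

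Condition (2) can hold for at most one positive multiple of $E$, so the main
theorem of \cite{T-W} follows. In both cases some sectional curvatures vanish,
which gives the conjectures of \cite{W2}. We also obtain the 3 dimensional
conjecture in full.

The theorem has a converse. In Definition 4.1 we single out the
{\it admissible} closed invariant forms by two conditions on the adjoint
representation, which do not refer to a metric on $M$.

\begin{theoremB}
Let $G$ be a unimodular Lie group and $H$ a compact subgroup. A $G$-invariant
form $\varphi\neq0$ on a simply connected space $G/H$, with $G$ connected,
defines a non-positive Weyl connection for some $G$-invariant metric if and
only if it is admissible.
\end{theoremB}

As in \cite{T-W}, the dimension $n$ of $M$ is always at least 3.

\section{Killing fields along Weyl geodesics}

In this section $g$ is complete and the Weyl connection is non-positive. We
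write $F=d\varphi$ and $\la FX,Y\ra=F(X,Y)$. A field which is parallel for
$\hn$ will be called {\it W-parallel}.

The connection $D_XY=\hn_XY-\varphi(X)Y$, used in \cite{P-W}, preserves $g$
and has the curvature $\hR_a$. The usual calculation (cf. \cite{W1}) gives
\[
\begin{aligned}
\hR_a(X,Y)Z=R(X,Y)Z&+\la PX,Z\ra Y-\la PY,Z\ra X\\
&+\la X,Z\ra PY-\la Y,Z\ra PX,
\end{aligned}
\]
where $PX=\nabla_XE-\varphi(X)E+\frac12|E|^2X$. The skew-symmetric part of $P$
is $\frac12F$. Hence $\hR_a=R^0+\Phi_F$, where $R^0$ has all the symmetries of
a Riemannian curvature tensor, and
\begin{equation}\label{Phi}
2\Phi_F(X,Y)Z=F(X,Z)Y-F(Y,Z)X+\la X,Z\ra FY-\la Y,Z\ra FX .
\end{equation}
The tensor $\Phi_F$ does not contribute to $k$.

\begin{lemma}\label{flat}
If $k(X,Y)=0$ then $R^0(X,Y)Y=0$. If in addition $X,Y,Z$ are mutually
orthogonal, then
\[
\la\hR_a(Z,Y)Y,X\ra=-\la\hR_a(X,Y)Y,Z\ra=\tfrac12|Y|^2F(X,Z).
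\]
\end{lemma}
\begin{proof}
The operator $R^0(\cdot,Y)Y$ is symmetric and negative semi-definite, so $X$ is
in its kernel. The rest follows from (\ref{Phi}).
\end{proof}

A {\it trajectory} is a curve $x(t)$ whose velocity $v$ satisfies $|v|=1$ and
$D_vv=0$. Along a trajectory we put
\[
r(t)=\exp\int_0^t\varphi(v),\qquad ds=r\,dt .
\]
The metric $r^2g$ is W-parallel along the curve, which is a geodesic of $\hn$
with the affine parameter $s$. The symbol $\perp$ denotes the component
orthogonal to $v$. This component of a Jacobi field of $\hn$ will be called a
{\it normal Jacobi field}.

\begin{lemma}\label{jac}
Let $J$ be a normal Jacobi field and let $y=r|J|$.

(i) The function $y$ is convex in $s$.

(ii) If $y$ is positive and affine in $s$, then $J/y$ is a W-parallel normal
Jacobi field and $k(J,v)=0$.

(iii) The component of $J$ orthogonal to a family of W-parallel normal Jacobi
fields is again a normal Jacobi field.
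\end{lemma}
\begin{proof}
In a W-parallel frame of $v^\perp$, orthonormal for $r^2g$, the normal Jacobi
fields are the solutions of $J''=-\mathcal RJ$, where $'=d/ds$ and
$\mathcal R=r^{-2}\hR_a(\cdot,v)v$. The Euclidean norm of $J$ is $y$, and
$\mathcal R+\mathcal R^T\le0$. Where $y>0$ the unit vector $e=J/y$ satisfies
$y''=y\,(|e'|^2-\la\mathcal Re,e\ra)$. This proves (i) and (ii). If
$\mathcal Re=0$, then $e$ is in the kernel of the semi-definite operator
$\mathcal R+\mathcal R^T$. Hence $\mathcal R^Te=0$, which gives (iii).
\end{proof}

We will use convexity in two ways. If $y\to0$ as $t\to-\infty$, then $y$ is
non-decreasing. If $s\to\infty$ and $y=o(s)$ as $t\to\infty$, then $y$ is
non-increasing.

Let $Y$ be a Killing field which preserves $E$. We introduce the
skew-symmetric operator
\[
B_YZ=\hn_ZY-\varphi(Y)Z=\nabla_ZY+\varphi(Z)Y-\la Z,Y\ra E,
\]
and further
\[
N_Y=B_YY=D_YY,\qquad W_Y=\varphi(Y)Y-N_Y=|Y|^2E-\nabla_YY,
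\]
\[
Q_v(Y)=-\la N_Y,v\ra=\la B_Yv,Y\ra .
\]
Note that $Q_v(Y)$ is linear in $v$. If $N_Y$ vanishes at a point where
$|Y|=1$, then the orbit of $Y$ through this point is a trajectory.

\begin{proposition}\label{kill}
For a Killing field $Y$ which preserves $E$, and any vector $Z$,
\begin{equation}\label{dB}
Z(\varphi(Y))=F(Z,Y),\qquad \hn_ZB_Y=\hR_a(Z,Y),
\end{equation}
\begin{equation}\label{dN}
\hn_ZN_Y=\hR_a(Z,Y)Y+B_Y^2Z+\varphi(Y)B_YZ,
\end{equation}
\begin{equation}\label{mon}
\la\hn_ZN_Y,Z\ra=k(Z,Y)-|B_YZ|^2\le0 .
\end{equation}
\end{proposition}
\begin{proof}
The first formula says that $Y$ preserves $\varphi$. Since $Y$ preserves $\hn$
we have $\hn_Z(\hn Y)=\hR(Z,Y)$, and the second formula follows.
Differentiating $N_Y=B_YY$ we get (\ref{dN}), and then (\ref{mon}).
\end{proof}

For $E=0$ the inequality (\ref{mon}) is the classical convexity of $|Y|^2$,
\cite{B-O}. The field $Y$ is a Jacobi field along every trajectory, and the
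first part of the next corollary is a case of the formula (4.1) in \cite{W2}.

\begin{corollary}\label{Q}
(i) Along a trajectory, with $y=r|Y^\perp|$, we have $\hn_vY^\perp=B_Yv$ and
\[
\frac{d}{ds}\frac{y^2}{2}=rQ_v(Y),\qquad
\frac{d}{ds}\bigl(rQ_v(Y)\bigr)=|B_Yv|^2-k(v,Y)\ge0 .
\]

(ii) If two Killing fields $X,Y$ preserve $E$ and commute, then
$Q_{W_Y}(X)\ge|B_XY|^2$.
\end{corollary}
\begin{proof}
The splitting $\R v\oplus v^\perp$ is W-parallel, so (i) follows from the
definitions and (\ref{mon}). In (ii) the field $Y$ commutes with $N_X$. Hence
\[
\la\hn_YN_X,Y\ra=\la B_YN_X+\varphi(Y)N_X,Y\ra=\la N_X,W_Y\ra,
\]
and we apply (\ref{mon}) again.
\end{proof}

\section{Homogeneous Weyl connections}

Let $M=G/H$ with $H$ compact, and let $g$ and $E$ be $G$-invariant. We can pass
to the identity component of $G$, divide by the compact kernel of the action,
and lift the Killing fields to the universal cover of $M$. These operations
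preserve unimodularity, and the new isotropy group is isomorphic to the
identity component of the old linear isotropy group. Thus from now on
{\it $M$ is simply connected, $G$ is connected and acts effectively, and $H$ is
compact and connected.} We denote by $o$ the point fixed by $H$.

We regard the Lie algebra $\g$ of $G$ as an algebra of Killing fields, with the
bracket of vector fields. The subalgebra $\h$ consists of the fields vanishing
at $o$. If $f_t$ is the flow of $X\in\g$, then
\begin{equation}\label{flow}
(f_{-t})_*Y=e^{t\ad_X}Y,\qquad Y\in\g .
\end{equation}
We recall that for any three Killing fields
\begin{equation}\label{kos}
2\la\nabla_XY,Z\ra=\la[X,Y],Z\ra+\la[X,Z],Y\ra+\la[Y,Z],X\ra .
\end{equation}

Every point $x$ gives a norm $\|Y\|_x=|Y(x)|+|\nabla Y(x)|$ on $\g$. By
homogeneity the norms at points a bounded distance apart are uniformly
equivalent, and there is a constant $C$ such that at every point $x$
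\begin{equation}\label{norm}
|B_Y|\le C\|Y\|_x,\qquad |N_Y|\le C\|Y\|_x\,|Y| .
\end{equation}

We say that $X\in\g$ has {\it imaginary spectrum} if all eigenvalues of $\ad_X$
lie in $i\R$. It is {\it elliptic} if $\ad_X$ is also semisimple, and
{\it nilpotent} if $\ad_X$ is nilpotent. A field with a zero is elliptic. If it
is also nilpotent then it is central, hence $G$-invariant, hence identically
zero. Thus {\it a non-zero nilpotent field has no zeros}.

For a fixed $X$ let $\g_\lambda$ be the sum of the generalized eigenspaces of
$\ad_X$ for the eigenvalues with the real part $\lambda$. We have
$[\g_\lambda,\g_\mu]\subset\g_{\lambda+\mu}$. The sums $\g_+$ and $\g_-$ over
$\lambda>0$ and $\lambda<0$ consist of nilpotent fields. If $X$ commutes with
$\h$, then $\h\subset\g_0$ and $\ad_X$ induces an operator $L$ on
$T_oM=\g/\h$. In this case $T_\lambda$ and $T_\pm$ denote the images of
$\g_\lambda$ and $\g_\pm$ in $T_oM$.

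The $G$-invariant fields form a space $\mathfrak p_0$, which we identify with
the space of $H$-fixed vectors in $T_oM$. For $V\in\mathfrak p_0$ averaging over
$H$ produces $X\in\g$ which commutes with $\h$ and has $X(o)=V(o)$. We call it a
{\it generator} of $V$. Its orbit through $o$ is an integral curve of $V$.
Since $[Y,V]=0$ for $Y\in\g$, we get
\begin{equation}\label{DV}
D_YV=B_YV\ \text{ on } M,\qquad \nabla V=L+\nabla X\ \text{ at } o .
\end{equation}
In particular $\operatorname{div}V=\tr\ad_X$. For a unimodular group all
invariant fields are therefore divergence free.

\begin{lemma}\label{orb}
Let the connection be non-positive. Assume that the orbit of $X\in\g$ through
$o$ is a trajectory, with $c=\varphi(v)>0$. Along this orbit the following
holds.

(i) For $Y\in\g_0\oplus\g_+$ the length $|Y^\perp|$ is non-decreasing. For
$Y\in\g_0$ we have $B_Yv=cY^\perp$ and $k(Y,v)=0$.

(ii) If $Y\in\g_\lambda$, $\lambda<0$ and $Y^\perp(o)\ne0$, then
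$\lambda\le-c$. If $\lambda=-c$ then $B_Yv=0$ and $k(Y,v)=0$.
\end{lemma}
\begin{proof}
We have $r=e^{ct}$, and we take $s=e^{ct}/c$. By (\ref{flow}), for
$Y\in\g_\lambda$,
\[
y^2=r^2|Y^\perp|^2=e^{2(c+\lambda)t}p(t),
\]
where $p\ge0$ is a finite sum of terms $a\,t^je^{i\omega t}$, $\omega\in\R$.
If such a function is monotone then it is constant. Indeed it is then bounded
on a half-line, hence almost periodic, and it has a limit.

In (i) we have $y\to0$ as $s\to0$, so by convexity $y/s=c|Y^\perp|$ is
non-decreasing. For $\lambda=0$ it is constant, and Lemma~\ref{jac}(ii)
applies unless $Y^\perp\equiv0$, when there is nothing to prove. In (ii) we have
$y=o(s)$, so $y$ is non-increasing and does not tend to $0$ as $t\to-\infty$.
Hence $c+\lambda\le0$. In the case of equality $y$ is constant, and we use
Lemma~\ref{jac}(ii) again.
\end{proof}

\section{Non-positive Weyl connections from admissible forms}

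If an invariant form $\varphi$ is closed, then $\varphi(Y)$ is a constant for
every $Y\in\g$. Thus $\varphi$ becomes a linear functional on $\g$, which
vanishes on $\h$ and on $[\g,\g]$.

\begin{definition}\rm
An invariant 1-form $\varphi$ is {\it admissible} if it is closed and there is
$X\in\g$, commuting with $\h$, such that $\varphi(X)=1$ and

(A1) $\ad_X$ is semisimple on $\g_0/\h$;

(A2) $\g_-$ is an ideal, and it has a scalar product for which the operators
$\ad_Z+\varphi(Z)I$, $Z\in\g$, are skew-symmetric on $\g_-$.
\end{definition}

We allow $\g_-=0$. Conformal representations as in (A2) appear in \cite{dB-M}.
The rescaling in the next proof is modeled on Heintze's construction of
negatively curved metrics, \cite{He}.

\begin{proposition}\label{ex}
For an admissible form $\varphi$ there is an invariant metric such that the
Weyl connection is non-positive.
\end{proposition}
\begin{proof}
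By (A2) we have $\g_-=\g_{-1}$, so this ideal is abelian. Put
$T_0'=T_0\cap\ker\varphi$. We declare $X(o)$ to be a unit vector, and the
subspaces $\R X(o)$, $T_0'$, $T_\lambda$ ($\lambda\ne0$) to be mutually
orthogonal. Then $X$ is a generator of $E$. The operator $S=\nabla E$ is
symmetric, and by (\ref{DV}) it is the symmetric part of $L$.

On $T_-$ we take the scalar product from (A2). On $T_0'$ we take an
$H$-invariant product for which $L$ is skew-symmetric. On $T_\lambda$,
$\lambda>0$, we have the Jordan decomposition $L=\lambda I+L_e+L_n$, with $L_e$
semisimple and $L_n$ nilpotent. We choose a product invariant under $H$ and
under $e^{tL_e}$. Rescaling the successive orthogonal complements in the flag
$\ker L_n^j$ we make $L_n$ as small as we please, while the norm of $L_e$ stays
the same. Thus we may assume that both $S$ and $[S,L]+S^2+S$ are positive
definite on $T_+$. They vanish on $T_0$.

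For $Y\in\g_-$ the formula (\ref{kos}) and (A2) give
$\nabla_ZY=\la Z,Y\ra E-\varphi(Z)Y$ at $o$, i.e., $\hn Y=0$. Since $\g_-$ is an
ideal this holds everywhere. Hence $\widehat g$ is locally the product of a
Euclidean space and of the orbit of $\g_0\oplus\g_+$. It remains to consider
the planes tangent to this orbit at $o$.

Let $M'$ be the orbit of $(\g_0\cap\ker\varphi)\oplus\g_+$. It is a
hypersurface in the second factor. With the normalization $\phi(o)=0$ it has
the unit normal $E$ and the shape operator $I+S$ in the metric $\widehat g$.
Let $Y_1,Y_2\in T_0'\oplus T_+$ be orthonormal and let $Y_2^+$ be the component
of $Y_2$ in $T_+$. We multiply all lengths in $T_0'\oplus T_+$ by $1/\epsilon$.
This does not change $S$ or the Levi-Civita connection $\nabla'$ of $M'$.

Since $X$ preserves $S$ we have $\nabla_ES=[S,L]$ at $o$. The Riccati equation
and the Gauss equation give, for some $\delta>0$,
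\[
\begin{aligned}
&k(E,Y_2)=-\la([S,L]+S^2+S)Y_2,Y_2\ra\le-\delta|Y_2^+|^2,\\
&k(Y_1,Y_2)\le C\epsilon^2-1 .
\end{aligned}
\]
By the Codazzi equation $\la\hR(Y_1,Y_2)Y_2,E\ra$ is equal, up to sign, to
\[
\la(\nabla'_{Y_1}S)Y_2-(\nabla'_{Y_2}S)Y_1,Y_2\ra .
\]
The kernel of $S$ on $M'$ has constant rank. Its leaf through $o$ is the orbit
of $\g_0\cap\ker\varphi$, which is totally geodesic by (\ref{kos}). So the last
expression vanishes for $Y_2\in T_0'$, and it is bounded by
$C\epsilon|Y_2^+|$. We obtain
\[
k(aE+bY_1,Y_2)\le-\delta a^2|Y_2^+|^2+2C\epsilon|ab||Y_2^+|
-(1-C\epsilon^2)b^2 ,
\]
with $C$ and $\delta$ independent of $\epsilon$. For small $\epsilon$ this is
non-positive. Every plane in question is spanned by such a pair (if
$\dim M'=1$, only $k(E,Y_2)$ occurs).
\end{proof}

For example, let $\g_+$ be any non-zero nilpotent Lie algebra with a derivation
whose eigenvalues have positive real parts. We scale the derivation to have the
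trace $m\in\mathbb N$, and we extend it by $-I$ on $\R^m$. We get a unimodular
algebra $\R X\ltimes(\R^m\oplus\g_+)$ with an admissible form. The unimodular
examples in Section 5 of \cite{T-W} have $\g_+$ abelian. If $\g_+=\R^l$ and the
derivation is scalar, we can further adjoin $\mathfrak{sl}(l,\R)$ acting on
$\g_+$. Hence the group need not be solvable.

\section{Geodesic orbits and the distance curvature}

In this section and the next one $G$ is unimodular, $E\ne0$, and the connection
is non-positive.

\begin{proposition}\label{A}
Let $X\in\g$ have imaginary spectrum. If at some point $X\ne0$ and $N_X=0$,
then $F=0$. If moreover $\varphi(X)=0$ at this point, then $R^0(X,\cdot)=0$
there.
\end{proposition}
\begin{proof}
We may assume that the point is $o$, that $v=X(o)$ is a unit vector, and that
$c=\varphi(v)\ge0$. The orbit of $X$ through $o$ is a trajectory, and
$\g=\g_0$.

Case 1. $c>0$.

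By Lemma~\ref{orb} we have $B_Yv=cY^\perp$ and $k(Y,v)=0$ for all $Y\in\g$.
For $Y\in\h$ this says that $v$ is fixed by $H$. So $v$ extends to
$V\in\mathfrak p_0$, and by (\ref{DV})
\[
D_ZV=c(Z-\la Z,V\ra V),\quad\text{i.e.,}\quad \nabla_ZV=\la Z,V\ra A,
\]
where $A=E-cV$ is orthogonal to $V$. For orthonormal local fields
$Z_1,Z_2\perp V$ we get
\[
\hR_a(Z_1,Z_2)V\equiv c\bigl(D_{Z_1}Z_2-D_{Z_2}Z_1-[Z_1,Z_2]\bigr)
=c\bigl(\varphi(Z_2)Z_1-\varphi(Z_1)Z_2\bigr)
\]
modulo $V$. Lemma~\ref{flat} gives $F(V,Z_1)=2c\varphi(Z_1)$, so that
$F(V,A)=2c|A|^2$. On the other hand $|A|$ and $\la E,V\ra$ are constant, hence
\[
F(V,A)=\la\nabla_VE,A\ra+\la E,\nabla_AV\ra=c|A|^2 .
\]
Thus $A=0$, the field $E=cV$ is parallel, and $F=0$.

Case 2. $c=0$.

Now $r=1$ and $s=t$. Let $\mathcal P$ be the space of W-parallel normal Jacobi
fields along the orbit. For $Y\in\g$ let $J_Y$ be the component of $Y^\perp$
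orthogonal to $\mathcal P$. It is a normal Jacobi field, and the kernel of
$Y\mapsto J_Y$ is invariant under $\ad_X$. If this kernel is not all of $\g$,
then $e^{t\ad_X}$ has a non-zero bounded orbit in the quotient space. It gives
a bounded field $J_Y\ne0$, which belongs to $\mathcal P$ by Lemma~\ref{jac}.
This contradiction shows that $\mathcal P$ spans $v^\perp$, so that
$\hR_a(\cdot,v)v=0$.

By Lemma~\ref{flat} the form $F$ vanishes on $v^\perp\times v^\perp$, and
$R^0(v,Z)Z=0$ for all $Z$. Then $\la R^0(v,\cdot)\cdot,\cdot\ra$ is a 3-form,
which vanishes by the first Bianchi identity. Hence $v$ lies in the nullity
distribution $\mathcal N$ of $R^0$. This proves the last claim.

We turn to the second Bianchi identity of $\hn$. Since $dF=0$ it holds for
$\hR_a=R^0+\Phi_F$. For orthonormal vectors $Z,U\perp v$ it gives
\[
\bigl\la(\hn_v\hR_a)(Z,U)Z+(\hn_Z\hR_a)(U,v)Z+(\hn_U\hR_a)(v,Z)Z,\,v\bigr\ra=0 .
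\]
The tensor $R^0$ does not contribute. For the first term this is so because the
values of $R^0$ lie in $v^\perp$ along the trajectory. For the other two we
extend $v$ to a section of $\mathcal N$, which has constant rank by
homogeneity. Putting $F_Z=\hn_ZF$ we have $\hn_Z\Phi_F=\Phi_{F_Z}$, and
(\ref{Phi}) yields
\begin{equation}\label{bia}
F_v(v,U)+F_Z(Z,U)=0 .
\end{equation}
Since $E\perp v$ we can take $U=E/|E|$. For an orthonormal basis $(e_i)$ we
obtain
\begin{equation}\label{tr}
\sum_iF_{e_i}(e_i,E)=(3-n)F_v(v,E).
\end{equation}

The right hand side vanishes. Indeed, suppose that $n\ge4$ and $F\neq0$. Then
$F$ has rank 2, and its kernel $\mathcal K$ is an invariant distribution of
rank at least 2, equal at $o$ to $\{v,Fv\}^\perp$. For $Z,U\in\mathcal K$ we
have $F_Z(Z,U)=0$, so by (\ref{bia}) the form $F_v(v,\cdot)$ vanishes on
$\mathcal K$. It also vanishes on $Fv$, because $|F|$ is constant and $\hn_v$
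preserves $g$.

On the left hand side of (\ref{tr}) we can replace $\hn$ by $\nabla$, since the
difference $\Gamma=\hn-\nabla$ satisfies $\sum\Gamma(e_i,e_i)=(2-n)E$ and
$\Gamma(e_i,E)=|E|^2e_i$. The field dual to $F(\cdot,E)$ is invariant, and so
it is divergence free. Therefore
\[
0=\sum_i(\nabla_{e_i}F)(e_i,E)=-\sum_iF(e_i,\nabla_{e_i}E)
=-\frac12\sum_{i,j}F(e_i,e_j)^2 . \qedhere
\]
\end{proof}

The second criterion produces a field to which Proposition~\ref{A} applies.
The degree argument in its first step is the one by which Du\v sek, \cite{Du},
found homogeneous geodesics of affine connections.

\begin{proposition}\label{B}
Let $\mathfrak i\subset\g$ be an ideal such that, for every $X$ commuting with
$\h$, the eigenvalues of $\ad_X$ on $\g/\mathfrak i$ lie in $i\R$. If there is
$w\in\mathfrak p_0$, $w\ne0$, with $Q_w\ge0$ on $\mathfrak i$, then $F=0$.
\end{proposition}

Since $\mathfrak i$ is an ideal, the last inequality holds at all points of $M$
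as soon as it holds at $o$.

\begin{proof}
Let $\mathcal C\subset\mathfrak p_0$ be the closed convex cone of all $V$ with
$Q_V\ge0$ on $\mathfrak i$. The proof has three steps.

Step 1. There is a unit field $V\in\mathcal C$ with $D_VV=0$.

The equation $\dot V=-D_VV$ defines a flow on the unit sphere of
$\mathfrak p_0$. For a solution $V(t)$ the integral curves of this time
dependent field are trajectories. By Corollary~\ref{Q}(i) the set
$\mathcal C_1$ of unit vectors in $\mathcal C$ is forward invariant. If
$\mathcal C$ is not a linear subspace then $\mathcal C_1$ is homeomorphic to a
closed ball, and Brouwer's theorem gives a rest point. Otherwise $\mathcal C_1$
is a sphere with the tangent field $D_VV$, which is an even function of $V$.
If it had no zeros, it would define an even self-map of the sphere homotopic to
the identity. But even maps have even degree.

Let $X$ be a generator of $V$ and let $c=\varphi(V)$. If $X$ has imaginary
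spectrum we are done by Proposition~\ref{A}. Otherwise $\g_-\ne0$ by
unimodularity, and $\g_-\subset\mathfrak i$. For $0\ne Y\in\g_\lambda$,
$\lambda<0$, we have $Y^\perp(o)\ne0$, because $\R X+\h\subset\g_0$. The
function $e^{ct}|Y^\perp|$ is non-decreasing along the orbit of $X$, so
$c\ge-\lambda>0$. By Lemma~\ref{orb} we get $\g_-=\g_{-c}$. In particular $\g_-$
is abelian, and along the orbit
\begin{equation}\label{par}
D_YV=B_YV=0,\qquad k(Y,V)=0\qquad\text{for }Y\in\g_- .
\end{equation}

Step 2. For $Y\in\g_-$ we have $\varphi(Y)=0$ along the orbit.

Along any trajectory $\varphi(Y)=\frac{d}{ds}(r\la Y,v\ra)$. If $\dim\g_-=1$,
then $[X,Y]=-cY$ and $r\la Y,v\ra$ is constant. Let $\dim\g_-\ge2$. By
(\ref{par}) the field $V$ is $D$-parallel along the orbit of the subalgebra
$\R X\oplus\g_-$. Hence $\hR_a(Z_1,Z_2)V=0$ for vectors tangent to that orbit.
Taking them orthonormal and orthogonal to $V$, we get $F(V,Z_1)=0$ from
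Lemma~\ref{flat}. By (\ref{dB}) the function $\varphi(Y)$ is constant along the
orbit of $X$, and it tends to zero.

Step 3. For $Y\in\g_-$ we have $N_Y(o)=0$.

Write $N=N_Y$. The semi-definite form (\ref{mon}) vanishes on $V(o)$, so at $o$
\[
\la\hn_VN,N\ra+\la\hn_NN,V\ra=0 .
\]
The function $\la N,V\ra=-Q_V(Y)$ is non-positive on $M$ and vanishes at $o$.
Differentiating it in the direction of $N$ we get
$\la\hn_NN,V\ra+\la N,D_NV\ra=0$ at $o$. Hence
\begin{equation}\label{NN}
\la\hn_VN,N\ra=\la D_NV,N\ra .
\end{equation}

We claim that this number is non-negative. By (\ref{kos}) and Step 2 the vector
$N(o)$ is orthogonal to $T_-$, and it is also orthogonal to $V$. Take $Z\in\g$
with $Z(o)=N(o)$. Let $J$ be the component of $Z^\perp$ orthogonal to the
W-parallel fields $Y_1^\perp$, $Y_1\in\g_-$. It is a normal Jacobi field with
$J(0)=N(o)$, and it depends only on the component of $Z$ in $\g_0\oplus\g_+$.
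Thus $e^{ct}|J|\to0$ as $t\to-\infty$, and this function is non-decreasing. At
$t=0$ we get
\[
0\le\la\hn_VJ,J\ra=\la B_ZV,N\ra=\la D_NV,N\ra .
\]

The flow of $X$ preserves $\g_-$, so $\la\hn_VN,N\ra\ge0$ along the whole
orbit. In other words $e^{ct}|N|$ is non-decreasing. By (\ref{flow}) and
(\ref{norm}) it tends to zero as $t\to\infty$. Hence $N(o)=0$.

We finish by applying Proposition~\ref{A} to a non-zero $Y\in\g_-$.
\end{proof}

\section{Elliptic Killing fields}

Throughout this section we assume in addition that $F\ne0$, and we draw
consequences which will lead to a contradiction in Section 7.
Proposition~\ref{A} gives
\begin{equation}\label{star}
\text{if $Y$ has imaginary spectrum, then $N_Y\ne0$ wherever $Y\ne0$.}
\end{equation}
Further, the center of $\g$ is trivial. Indeed, a central field $Y\ne0$ has
constant length, so $W_Y=|Y|^2E$. Then $Q_E\ge0$ on $\g$ by
Corollary~\ref{Q}(ii), which is excluded by Proposition~\ref{B} with
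$\mathfrak i=\g$.

Let $X\ne0$ be elliptic and let $\mathcal O\subset\g$ be its adjoint orbit. We
write $N=N_X$, $B=B_X$, and we put $\kappa=|N|/|X|$ where $X\ne0$. By
(\ref{star}) this function is positive and smooth.

\begin{lemma}\label{prop}
(i) The orbit $\mathcal O$ is a closed submanifold. For every $C$ the subsets
of $\mathcal O$ defined by $|Y(o)|\le C$, and by $|N_Y(o)|\le C|Y(o)|$, are
compact.

(ii) There are $\epsilon,a>0$ such that $N(|X|^2)\le-a|X|^2$ and $a|N|\le|X|$
wherever $|X|\le\epsilon$.
\end{lemma}
\begin{proof}
Let $p$ be the minimal polynomial of $\ad_X$ and suppose that $p(\ad_{X_0})=0$.
Since $\g=[\g,X_0]\oplus\ker\ad_{X_0}$, every $Y$ near $X_0$ is conjugate, by
an element of $G$ near the identity, to $X_0+Z$ with $Z$ small and
$[X_0,Z]=0$. If $p(\ad_Y)=0$, then $\ad_Z$ is semisimple and its eigenvalues are
differences of roots of $p$. They are small, so $\ad_Z=0$ and $Z=0$. Thus all
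orbits in the closed set $\{Y\,|\,p(\ad_Y)=0\}$ are relatively open, and they
are closed submanifolds.

If a sequence in one of the two subsets is unbounded, then after normalization
it subconverges to a nilpotent $Y\ne0$ with $Y(o)=0$, or with $N_Y(o)=0$. Both
are impossible, and (i) follows.

By (i) and the first part of the proof, the points where $|X|$ is small are
uniformly close to zeros of $X$. In normal coordinates at a zero the field is
linear, $X(x)=\Lambda x$. The operator $\Lambda$ is skew-symmetric and its
eigenvalues are roots of $p$. Hence $|\Lambda X|$ is comparable to $|X|$.
Both $\nabla_XX$ and $N$ are equal to $\Lambda X+O(|X|^2)$, uniformly by
homogeneity. Since $N(|X|^2)=-2\la\nabla_XX,N\ra$, we get (ii).
\end{proof}

\begin{lemma}\label{kap}
We have $N(\kappa)\le0$. At a critical point of $\kappa$ the plane $\Pi$
spanned by the orthogonal vectors $X,N$ has zero curvature, and for $v\in\Pi$
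\[
|Bv|=\kappa|v|,\qquad \hn_vX\in\Pi,\qquad\hn_vN\in\Pi .
\]
\end{lemma}
\begin{proof}
For any vector $Z$
\[
Z(\log\kappa)=\frac{\la\hn_ZN,N\ra}{|N|^2}-\frac{\la\hn_ZX,X\ra}{|X|^2}.
\]
Since $|N|^2=-\la BN,X\ra\le|BN||X|$, the formula (\ref{mon}) gives
\[
N(\log\kappa)=\frac{k(N,X)-|BN|^2}{|N|^2}+\frac{|N|^2}{|X|^2}\le0 .
\]
At a critical point we get $k(N,X)=0$ and $BN=-\kappa^2X$. Together with $BX=N$
and $[X,N]=0$ this gives everything except $\hn_NN\in\Pi$. For $Z\perp\Pi$ we
obtain from (\ref{dN}) and Lemma~\ref{flat}
\[
\la\hn_NN,Z\ra=-\la\hn_ZN,N\ra=-|N|^2Z(\log\kappa)=0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{zero}
The set of zeros of $X$ is non-empty and connected.
\end{proposition}
\begin{proof}
Let $\chi$ be a smooth function on $\R$ which vanishes on $(-\infty,\epsilon]$
and is positive elsewhere. We consider on $M$ the field
\[
\Xi_X=N-\chi(|X|)\operatorname{grad}\kappa .
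\]
By Lemma~\ref{prop}(ii) an integral curve which enters the set
$\{|X|\le\epsilon\}$ converges to a zero of $X$ at a uniform exponential rate.
If all integral curves enter this set, then the limit is a continuous
retraction of $M$ onto the set of zeros, and we are done. We suppose that some
integral curve never enters it, and we derive a contradiction in three steps.

Step 1. A flat totally geodesic surface.

Let $\mathfrak p$ be a linear complement of $\h$ in $\g$. For $Y\in\mathcal O$
let $\xi(Y)\in\mathfrak p$ be the field with the value $\Xi_Y(o)$ at $o$. The
equations
\begin{equation}\label{coc}
\frac{d}{d\tau}X_\tau=[\xi(X_\tau),X_\tau],\qquad
\frac{d}{d\tau}Y_\tau=[\xi(X_\tau),Y_\tau]
\end{equation}
define a flow on $\mathcal O$ and a linear cocycle on $\g$ over it. The
solutions are $X_\tau=(b_\tau^{-1})_*X_0$ and $Y_\tau=(b_\tau^{-1})_*Y_0$, for a
curve $b_\tau$ in $G$ such that $b_\tau o$ is the integral curve of $\Xi_{X_0}$
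through $o$. By unimodularity the cocycle has determinant 1.

The function $\kappa$ does not increase along $\Xi_X$. By Lemma~\ref{prop}(i)
our integral curve gives a relatively compact forward orbit in $\mathcal O$.
Its $\omega$-limit set $\Omega$ is compact and invariant. It lies in
$\{|Y(o)|\ge\epsilon\}$, and then by Lemma~\ref{prop}(ii) in
$\{|Y(o)|>\epsilon\}$. Along the integral curves which correspond to $\Omega$
the function $\kappa$ is constant. Therefore they consist of critical points of
$\kappa$, and they are integral curves of $N$.

We choose an ergodic invariant measure on $\Omega$ and a point which is
regular, in both time directions, in the sense of the multiplicative ergodic
theorem \cite{O}. Replacing $X$ by a conjugate we may assume that this point is
$X$. Let $x(u)$, $u\in\R$, be the integral curve of $-N$ through $o$, and let
$f_\theta$ be the flow of $X$. The map $(u,\theta)\mapsto f_\theta(x(u))$ is an
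immersed plane $\Sigma$. On it $|X|$ and $|N|$ are bounded above and away from
zero, so the induced metric is complete. By Lemma~\ref{kap} the surface is
totally geodesic for $\hn$ and has zero curvature. Hence a trajectory tangent
to $\Sigma$ stays in $\Sigma$.

The operators $e^{\theta\ad_Y}$, $Y\in\Omega$, $\theta\in\R$, are uniformly
bounded, because the spectral projections of $\ad_Y$ are fixed polynomials in
$\ad_Y$. So for $Y\in\g$ the norm $\|Y\|$ at the point $(u,\theta)$ is
comparable to $\|Y_{-u}\|_o$, uniformly in $u$ and $\theta$. The Lyapunov
exponents of (\ref{coc}) add up to zero, and we are left with two possibilities:

(a) every $\|Y\|$ grows subexponentially on $\Sigma$ as $|u|\to\infty$;

(b) for some $Y\ne0$ we have $\|Y\|\to0$ on $\Sigma$ as $u\to+\infty$.

For a trajectory in $\Sigma$ put $q=Q_v(X)$. By Corollary~\ref{Q}(i) and
Lemma~\ref{kap}
\begin{equation}\label{q}
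\frac{d}{ds}(rq)=\kappa^2,\qquad \frac{dq}{dt}=\kappa^2-\varphi(v)q,\qquad
\frac{du}{dt}=\frac{q}{|N|^2}.
\end{equation}
Fix $\delta>0$ with $\delta\le\inf_\Sigma|N|$ and $2\delta|E|\le\kappa^2$. If
$q>-\delta$ at some moment, then $q$ reaches $[\delta,\infty)$ and stays there.
As long as $q\ge\delta$, the derivatives of $u$ and of $\log(rq)$ with respect
to $t$ lie between two positive constants.

Step 2. The possibility (a) does not occur.

Consider the trajectories which start at $u=-j$ in the direction of $-N$. We
shift them in time and by $f_\theta$, so that they pass through $o$ at $t=0$.
As $j\to\infty$ they subconverge to a trajectory with $q\ge\delta$ for all
$t\in\R$. Along it $r\to0$ exponentially as $t\to-\infty$. By (a) we get
$r|Y^\perp|\to0$ for every $Y\in\g$. Hence $Q_v\ge0$ on $\g$ along this
trajectory, and at some moment $\varphi(v)>0$. We move this vector $v$ to $o$
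by an element of $G$ and average it over $H$. The result is
$w\in\mathfrak p_0$ with $\varphi(w)>0$ and $Q_w\ge0$ on $\g$. This contradicts
Proposition~\ref{B}.

Step 3. The possibility (b) does not occur.

The field $Y$ in (b) has conjugates which tend to zero, so it is nilpotent. In
view of (\ref{star}) it is enough to find a zero of $N_Y$.

Let $v$ be a unit vector tangent to $\Sigma$ with $|q|<\delta$. Along its
trajectory $u\to\infty$, and by (\ref{q}) we have $s\to\infty$ and $r=O(s)$.
So $r|Y^\perp|=o(s)$, and $Q_v(Y)\le0$. The same applies to $-v$. Thus the
linear function $v\mapsto Q_v(Y)$ vanishes on an open arc in each tangent plane
of $\Sigma$, and so on the whole plane. By Corollary~\ref{Q}(i)
\[
B_Yv=0,\qquad k(v,Y)=0\qquad\text{for all } v\in T\Sigma .
\]
If $Y$ is tangent to $\Sigma$ at some point, then $N_Y=B_YY=0$ there.

Otherwise the component of $Y$ normal to $\Sigma$ is a nowhere vanishing
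W-parallel field along $\Sigma$. It follows that $F$ vanishes on
$T\Sigma\times T\Sigma$. Since $\hR_a(v_1,v_2)v_2$ is tangent to $\Sigma$ for
$v_1,v_2\in T\Sigma$, Lemma~\ref{flat} now gives $Fv=0$ for all $v\in T\Sigma$.
By (\ref{dB}) the function $\varphi(Y)$ is constant on $\Sigma$, and by (b) it
is zero. So $Y$ itself is W-parallel along $\Sigma$.

Take a unit vector $v\in T\Sigma$ with $v\perp Y$ and $q\ge0$. Its trajectory
remains orthogonal to $Y$, and $u\to\infty$ along it. By (\ref{Phi}),
(\ref{dN}) and Lemma~\ref{flat} we have $\hn_vN_Y=0$. Hence $|N_Y|/|Y|$ is
constant along the trajectory. By (\ref{norm}) it tends to zero, so $N_Y=0$
there.
\end{proof}

Let $\mathfrak r$ be the radical of $\g$ and let $\n=[\g,\mathfrak r]$. The
ideal $\n$ consists of nilpotent fields.

\begin{corollary}\label{max}
If $X\in\g$ commutes with $\h$, then the eigenvalues of $\ad_X$ on $\g/\n$ lie
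in $i\R$.
\end{corollary}
\begin{proof}
Let $K$ be a maximal compact subgroup of the closure of $Ad(G)$ which contains
$Ad(H)$. Let $\mathfrak k\supset\h$ consist of all $Y$ such that $\ad_Y$ is in
the Lie algebra of $K$. It is a compact Lie algebra of elliptic fields. We
first show that $\mathfrak k=\h$.

Extend a maximal abelian subalgebra of $\h$ to a maximal abelian subalgebra
$\mathfrak t$ of $\mathfrak k$. By Proposition~\ref{zero} every element of
$\mathfrak t$ has a zero, so the closure $\mathbb T$ of $\exp\mathfrak t$ in $G$
is a torus. Applying the same proposition to a field whose flow is dense in
$\mathbb T$, we see that the fixed point set $M^{\mathbb T}$ is non-empty and
connected. In particular $\mathbb T$ is conjugate to a subgroup of $H$. Since it
contains a maximal torus of $H$, it is equal to that torus.

Averaging over $\mathbb T$ shows that every vector tangent to $M^{\mathbb T}$ is
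the value of a field in $\g$ fixed by $\mathbb T$. So the centralizer of
$\mathbb T$ has open orbits in $M^{\mathbb T}$, and it acts transitively there.
If $b\in G$ normalizes $\mathbb T$, then $bo\in M^{\mathbb T}$, and $b$ is the
product of an element of the centralizer and an element of $H$. Hence
$\mathfrak k$ and $\h$ have the same Weyl group on $\mathfrak t$. They have then
the same number of roots, and $\mathfrak k=\h$.

Let $\mathfrak s=\mathfrak k_1\oplus\mathfrak p_1$ be a Cartan decomposition of
a Levi subalgebra. The subalgebra $\mathfrak k_1$ generates a compact subgroup
of $Ad(G)$, since a connected linear semisimple group has finite center. By the
conjugacy of maximal compact subgroups we can choose $\mathfrak s$ so that
$\mathfrak k_1\subset\mathfrak k=\h$. The image of $X$ in
$\g/\mathfrak r\cong\mathfrak s$ centralizes $\mathfrak k_1$, so it belongs to
$\mathfrak k_1$ and has imaginary spectrum. On $\mathfrak r/\n$ the operator
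$\ad_X$ is zero.
\end{proof}

\section{Non-positive Weyl connections on unimodular homogeneous spaces}

\begin{theorem}\label{main}
Let $G$ be a unimodular Lie group and $H$ a compact subgroup. If a
$G$-invariant metric $g$ and a $G$-invariant field $E\ne0$ on $M=G/H$ define a
non-positive Weyl connection, then $d\varphi=0$ and one of the following holds.

(1) The field $E$ is parallel.

(2) The symmetric operator $\nabla E$ has exactly one negative eigenvalue,
equal to $-|E|^2$. The universal cover of $M$ with the metric $\widehat g$ is a
Riemannian product $\R^m\times M_1$, and the tangent spaces of the Euclidean
factor are the eigenspaces of this eigenvalue.
\end{theorem}
\begin{proof}
We make the reductions of Section 3. We keep the notation
$\n=[\g,\mathfrak r]$, and we denote by $\mathfrak z$ the center of $\n$. There
are four steps.

Step 1. $F=0$.

Suppose that $F\ne0$. By Corollary~\ref{max} and Proposition~\ref{B} we get a
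contradiction once we find $w\in\mathfrak p_0$, $w\ne0$, with $Q_w\ge0$ on $\n$.
If $\n=0$ we take $w=E$. Otherwise $\mathfrak z\ne0$, and it embeds in $T_oM$.
Choose a basis $Z_1,\dots,Z_l$ of $\mathfrak z$ which is orthonormal at $o$, and
put $w=\sum W_{Z_i}(o)$. This vector does not depend on the choice of such a
basis, so it is fixed by $H$. By Corollary~\ref{Q}(ii) we have $Q_w\ge0$ on
$\n$ and $Q_w(Z_1)\ge|N_{Z_1}(o)|^2$. The last number is positive by
(\ref{star}), so $w\ne0$.

Step 2. The operator $S=\nabla E$.

Multiplying $g$ by a constant, with $\varphi$ fixed, we may assume that
$|E|=1$. Since $F=0$ the operator $S$ is symmetric and $SE=0$. Also $\tr S=0$.
Let $X$ be a generator of $E$. Its orbit $x(t)$ through $o$ is a trajectory
with $c=1$. By (\ref{DV}) the operator $S$ is the symmetric part of $L$, and
\[
B_YE=SY+Y^\perp,\qquad Y\in\g .
\]
The functions $\varphi(Y)$ are constant, and they vanish for $Y\in\g_\pm$.
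Lemma~\ref{orb} shows that $\g_\lambda=0$ for $-1<\lambda<0$, and that
\begin{equation}\label{S}
S|_{T_0}=0,\qquad S|_{T_{-1}}=-I,\qquad
\la SY,Y\ra\ge0\ \text{ for }Y\in T_0\oplus T_+ .
\end{equation}
The subspaces $T_0$ and $T_{-1}$ are thus invariant under $L^T=2S-L$. Their
orthogonal complements are invariant under $L$. Hence each of these two
subspaces is orthogonal to all the other $T_\lambda$.

Step 3. $\g_-=\g_{-1}$.

Assume first that $\dim T_0\ge2$. For $Y\in\g_0$ and $Z\in\g_\pm$ we have
$\la\nabla_YY,Z\ra=\la[Y,Z],Y\ra=0$ at $o$. So the orbit of $\g_0$ is totally
geodesic for $g$. The field $E$ is tangent to it and parallel along it. For a
unit vector $U\in T_0$, $U\perp E$, the map $(a,b)\mapsto\exp_o(aE+bU)$ is then
a flat totally geodesic plane, on which $E=\partial/\partial a$. It is also
totally geodesic for $\widehat g$, which induces on it the metric
$|de^{a+ib}|^2$. Hence the curve $e^a\cos b=1$, $|b|<\pi/2$, is a trajectory
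through $o$, with $r=e^a$. At both of its ends $a\to\infty$, and its distance
from $x(a)$ is bounded. If $Y\in\g_\lambda$, $\lambda<-1$, then the convex
function $r|Y^\perp|$ on this trajectory tends to zero at both ends, so it
vanishes. Since $Y(o)\perp U$ we get $Y(o)=0$, and $Y=0$.

Assume now that $\dim T_0=1$, so that $\g_0\cap\ker\varphi=\h$. The hyperbolic
Jordan component of the image of $X$ in the semisimple algebra $\g/\mathfrak r$
lies in the image of $\g_0\cap[\g,\g]\subset\h$. It is therefore elliptic, and
so it is zero. Hence $\g_\pm\subset\mathfrak r$, and
$\g_\pm=[X,\g_\pm]\subset\n$. Further $\n\cap\g_0\subset\n\cap\h=0$. Thus
$\n=\g_-\oplus\g_+$, and this ideal spans $E^\perp$ at every point. For
$Y\in\n$ we have $Q_E(Y)=\la(I+S)Y,Y\ra$. By Corollary~\ref{Q}(i) it is enough
to show that this form is non-negative.

Suppose that it is not. Its trace is $n-1$, so at every point it takes both
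signs. For $Z\in\mathfrak z$ the formula (\ref{kos}) gives
$W_Z=-N_Z=Q_E(Z)E$. By Corollary~\ref{Q}(ii)
\[
Q_E(Z)\,Q_E(Y)\ge0\qquad\text{for all }Y\in\n .
\]
Hence $Q_E(Z)=0$ and $N_Z=0$ everywhere, and by (\ref{mon}) the field $Z$ is
W-parallel. The form $\widehat g(Z,\cdot)$ is then closed and invariant under
$\n$, so it vanishes on $[\n,\n]$. We get $\mathfrak z\cap[\n,\n]=0$. For a
nilpotent Lie algebra this means that $\n=\mathfrak z$. Then $Q_E=0$ on $\n$,
which is a contradiction.

Step 4. The subspace $\g_-$ is an ideal of W-parallel fields.

Let $Y\in\g_-$, $Y\neq0$. Along $x(t)$ we have $\hn_EY=0$, $k(E,Y)=0$, and
$\|Y\|\to0$ as $t\to\infty$. Since now $\hR=R^0$, Lemma~\ref{flat} and
(\ref{dN}) give $\hn_EN_Y=0$. So $|N_Y|/|Y|$ is constant along $x(t)$, and by
(\ref{norm}) it is zero. By Proposition~\ref{A} we have $\hR(Y,\cdot)=0$ along
$x(t)$. By (\ref{dB}) the operator $B_Y$ is W-parallel along $x(t)$. Its norm is
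then constant, and again by (\ref{norm}) it is zero. Thus $\hn Y=0$ at all the
points $x(t)$.

For $Z\in\g$ and any vector $U$ at such a point we obtain
\[
\hn_U[Y,Z]=\hn_U(\hn_YZ-\hn_ZY)=\hR(U,Z)Y-\hR(U,Y)Z=0 .
\]
In particular the length of $[Y,Z]$ along $x(t)$ is a multiple of $e^{-t}$, so
its value at $o$ lies in $T_-$. The field in $\g_-$ with the same value at $o$
has also the same covariant derivative there. The two Killing fields coincide,
and $\g_-$ is an ideal. By homogeneity $\hn Y=0$ everywhere.

We can now conclude. If $\g_-=0$, then $S\ge0$ by (\ref{S}), and $\tr S=0$ gives
(1). Otherwise, by (\ref{S}) and Step 3, the only negative eigenvalue of $S$ is
$-1$, with the eigenspace $T_-$. A $\widehat g$-orthonormal basis
$Y_1,\dots,Y_m$ of $\g_-$ consists of complete commuting W-parallel fields. We
have $\widehat g(Y_i,\cdot)=dy_i$ for some functions $y_i$ on $M$. The flows of
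these fields identify $(M,\widehat g)$ with $\R^m\times M_1$, where
$M_1=\{y_1=\dots=y_m=0\}$. Undoing the normalization $|E|=1$ we get (2).
\end{proof}

\begin{theorem}\label{class}
Let $G$ be a unimodular Lie group and $H$ a compact subgroup. A $G$-invariant
form $\varphi\neq0$ on a simply connected space $G/H$, with $G$ connected,
defines a non-positive Weyl connection for some $G$-invariant metric if and
only if it is admissible.
\end{theorem}
\begin{proof}
Sufficiency is Proposition~\ref{ex}. For necessity we take $X$ from the last
proof. By (\ref{S}) the operator $L$ is skew-symmetric on $T_0$, which gives
(A1). By Step 4 the metric $\widehat g$ defines a scalar product on the ideal
$\g_-$. For $Y\in\g_-$ and $Z\in\g$
\[
0=\tfrac12Z\bigl(\widehat g(Y,Y)\bigr)
=\varphi(Z)\widehat g(Y,Y)+\widehat g([Z,Y],Y),
\]
which is (A2).
\end{proof}

The first corollary contains Theorem 7.1 of \cite{T-W}. It also shows that the
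non-parallel examples are always isolated.

\begin{corollary}
Let $G$ be unimodular and fix an invariant metric on $G/H$. If two different
positive multiples of an invariant field define non-positive Weyl connections,
then the field is parallel. There are at most $n-1$ invariant fields which are
not parallel and define non-positive Weyl connections.
\end{corollary}
\begin{proof}
If (2) holds for $E$ and for $\gamma E$, $\gamma>0$, then
$\gamma|E|^2=\gamma^2|E|^2$ and $\gamma=1$.

Let $E_1,\dots,E_l$ be distinct fields satisfying (2). Denote their forms by
$\varphi_i$, and their non-zero ideals from (A2) by $\mathfrak u_i$. Choose
$Z\in\g$ for which the numbers $\varphi_i(Z)$ are distinct. The eigenvalues of
$\ad_Z$ on $\mathfrak u_i$ have the real part $-\varphi_i(Z)$, so the sum of the
$\mathfrak u_i$ is direct. This sum is an abelian ideal contained in $[\g,\g]$.
Its elements are nilpotent, so it embeds in $\ker\varphi_1\subset T_oM$. Hence
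$l\le n-1$.
\end{proof}

For the case $E=0$ in the remaining corollaries we use two Riemannian results,
\cite{Az-W} (see also \cite{Mi} and Section 5 of \cite{W2}). A left invariant
metric of non-positive curvature on a unimodular group is flat. A simply
connected homogeneous manifold of non-positive curvature which has a compact
quotient is a symmetric space.

\begin{corollary}[Conjectures 5.5 and 5.4 of \cite{W2}]
(i) No left invariant Weyl connection on a unimodular Lie group has negative
sectional curvatures.

(ii) Let $M$ be simply connected, and let the group of isometries preserving
$E$ be transitive and contain a discrete subgroup with a compact quotient. If
the Weyl sectional curvatures are negative, then $E=0$ and $M$ is a symmetric
space.
\end{corollary}
\begin{proof}
The group in (ii) has a lattice, so it is unimodular. If $E\ne0$, then by
Theorem~\ref{main} there are planes of zero curvature. These are the planes
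containing $E$ in case (1), and the planes containing a vector tangent to
$\R^m$ in case (2). Hence $E=0$, and the Riemannian results apply.
\end{proof}

Finally we obtain the conjecture from Section 4 of \cite{T-W}.

\begin{corollary}
If a left invariant Weyl connection on a 3 dimensional unimodular Lie group is
non-positive, then either the metric is flat, or the group is locally
isomorphic to SOL and, up to a constant factor in the metric,
\[
g=dt^2+e^{2t}dx^2+e^{-2t}dy^2,\qquad\varphi=dt .
\]
\end{corollary}
\begin{proof}
For $E=0$ the metric is flat. If $E\ne0$ is parallel, then $\ker\varphi$ is a
2 dimensional unimodular ideal, hence abelian. The metric is locally the
product of a line and of a flat plane. In case (2) of Theorem~\ref{main} we
normalize $|E|=1$. By unimodularity $T_oM=T_{-1}\oplus T_0\oplus T_1$, and these
three lines are mutually orthogonal. The bracket $[\g_{-1},\g_1]$ lies both in
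$\g_0$ and in the ideal $\g_{-1}$, so it vanishes. This is the metric Lie
algebra of SOL.
\end{proof}

\end{document}
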